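\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\DFA}{\operatorname{DFA}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Speeding Up Multi-Head Automata on Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the simulation of sequential machines by cellular automata (CA). A deterministic two-way finite automaton with $k$ heads accepts within $O(n^k)$ steps, and it has been an open question whether a 1-dimensional CA can always recognize its language faster. A speed-up was known for oblivious automata, whose head movements do not depend on the letters of the input.

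We show that the answer is yes for every $k\geq 2$. Time $O(n^{(k+1)/2})$ is enough, and time $O(n^{k-1/(k+1)+\eps})$ is enough for a CA that never leaves the $n$ cells of its input. Under the Strong Exponential Time Hypothesis, the first exponent cannot be brought below $k/2$.
\end{abstract}

\section{Introduction}

Cellular automata (CA) are among the oldest models of parallel computation. They simulate Turing machines without loss of time \cite{smith}, and many particular problems have fast cellular algorithms. General simulations that \emph{gain} time are much harder to find, since each step of a sequential machine seems to need the previous one.

Multi-head finite automata are a natural test case. They recognize exactly the languages of logarithmic space \cite{hartmanis}, and with $k$ heads they accept within $O(n^k)$ steps. A.~Borello, G.~Richard and V.~Terrier raised the question of whether every such automaton can be simulated by a CA in asymptotically fewer steps \cite{borello,brt}. They obtained time $O(n^{k-1}\log n)$ for \emph{oblivious} automata, in which the trajectory of the heads depends only on the length of the input \cite{brt}. To our knowledge the general case has remained open.

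This article settles it. For arbitrary $k$-head automata, $k\geq2$, we obtain a 1-dimensional CA whose time exponent is arbitrarily close to $\frac{k+1}{2}-\frac{1}{2k+2}$. For $k\geq 3$ this also improves the oblivious bound by a polynomial factor. A polynomial gain over $n^k$ remains when the CA is confined to its input, and for two heads such a CA runs in almost linear time.

Our starting point is the work of A.~Grandjean and V.~Poupet \cite{gp}. They use additional space to run many simulations side by side, one for each position of a mark. They also show that a mark needed only approximately can be taken from a sparse set of markers built by the automaton itself. We transfer the first idea from the positions of a word to the instants of a computation, and our markers, like theirs, form a sparse set. One simulation starts from each marked configuration and stops at the next, and the pieces are then joined. Starting from \emph{random} vertices is a classical technique in parallel graph algorithms \cite{uy}. Here the markers must be found deterministically in a graph too large to be stored, and all the simulations must read the input through a single line of cells.

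Section~\ref{sec:def} introduces the models and some standard tools. Section~\ref{sec:markers} constructs the markers. It combines the tour of the configuration tree \cite{sipser,lmt}, ruling sets \cite{cv,aglp}, and a nested structure similar to the one used for permuting in place \cite{fmp}. Section~\ref{sec:sharing} explains how an almost linear number of simulations can share one copy of the input. Section~\ref{sec:main} proves the speed-up theorems. Section~\ref{sec:cons} applies them to space-bounded Turing machines and shows how little room is left for improvement.

\section{Definitions}
\label{sec:def}

\subsection{Cellular Automata}

\begin{definition}[Cellular Automaton]
A $d$-dimensional CA has a finite set of states and a cell at each point of $\ZZ^d$. At each step, every cell $c$ computes its new state from the states of the cells in $c+\{-1,0,1\}^d$, all by the same rule. One state is \emph{quiescent}: a cell that sees only this state keeps it.
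\end{definition}

\begin{definition}[Recognition]
A word $w$ of length $n$ is written on the cells $(i,0,\dots,0)$ with $0\leq i<n$, and the other cells are quiescent. The CA recognizes a language in time $f$ if by time $f(n)$ the origin has entered one of two permanent states, which tells whether $w$ is in the language.

A 1-dimensional CA uses \emph{space} $s$ if only the cells $0,\dots,s(n)-1$ are ever non-quiescent. It is \emph{bounded} if it uses space $n$.
\end{definition}

A CA using space $O(n)$ can be made bounded without losing time, by folding its work area at the two ends of the input onto a constant number of layers.

\subsection{Multi-Head Automata}

\begin{definition}[Multi-Head Automaton]
A $k$-head automaton has a finite set of states $Q$ and $k$ read-only heads on the word ${\vdash}w{\dashv}$. All heads start at position $0$. A partial function maps the state and the $k$ scanned letters to a new state and a displacement $\delta\in\{-1,0,1\}^k$, which never takes a head past an end marker. The word is accepted if an accepting state is reached. The class of languages so recognized is $\DFA(k)$.
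\end{definition}

A \emph{configuration} is a state together with a vector of head positions. We assume that an accepting automaton brings all its heads back to $0$ and halts in a fixed state. There is then a single accepting configuration, and it has no successor.

\subsection{Tools}

\subsubsection{Parameters}

Fix $k\geq2$, a $k$-head automaton, a dimension $d$ and a rational $0<\eta\leq 1/10$. We assume throughout that $n$ is large, since finitely many words can be treated separately.

Let $\bar n$ be the least power of two with $\bar n\geq n+2$. We pad ${\vdash}w{\dashv}$ to length $\bar n$ with a letter on which no transition is defined, and let head positions range over $\{0,\dots,\bar n-1\}$. For a rational $x>0$ let $n_x=2^{\lceil x\log_2\bar n\rceil}$, so that $n_x=\Theta(n^x)$. Put
\[
R=n_\eta,\qquad \mu=R^2,\qquad G=\bar n/\mu .
\]
We write $f\lesssim g$ if $f=O(n^{c\eta}g)$ for a constant $c$ that does not depend on $\eta$. The constant hidden in the $O$ may depend on $\eta$. In particular any fixed power of $\log n$ is $\lesssim 1$, even if that power depends on $\eta$. A bound $\lesssim n^x$ becomes $O(n^{x+\eps})$ when $\eta$ is chosen small enough.

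\subsubsection{Meshes}

A \emph{mesh} of side $L$ is a $d$-dimensional array of $L^d$ processors running the same program. Each processor knows $n$ and its own coordinates, and has $O(\mu)$ bits of memory. In one step it reads the memories of its neighbors and makes a \emph{local computation}. By this we mean a Turing machine computation in space $O(\mu)$ and time $O(\mu^c)$, with $c$ independent of $\eta$. Initially, the first $G$ processors of the first line hold the padded input, $\mu$ letters each.

\begin{lemma}
\label{lem:mesh}
Let $a\geq1$ be rational. An algorithm running for $t$ steps on a mesh of side $L=n_a/\mu$ can be simulated by a $d$-dimensional CA in time $\lesssim t+L$. If $d=1$, the CA uses space $O(n^a)$.
\end{lemma}
\begin{proof}
The CA counts the input letters in binary and computes $\mu$ and $L$, in time $\lesssim n\lesssim L$. A signal carrying these numbers then lays out cubes of side $\mu$ along the first axis and writes their coordinates in them. Each cube starts the same process along the next axis, and so on. This takes time $\lesssim L$.

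One row of each cube serves as the tape of a Turing machine, with a constant number of tracks. Copying a neighbor's tape and making a local computation take time $\lesssim1$. A cube keeps its two most recent memory contents and its step number modulo $3$. It starts a step as soon as its neighbors have completed the preceding one, so no global synchronization is needed (see also \cite{gp2}).
\end{proof}

\subsubsection{Exchanges}

In an \emph{exchange}, either each processor reads a record from a processor of its choice, or some processors write records to pairwise distinct destinations. We use the following result of D.~Nassimi and S.~Sahni \cite{ns}: in fixed dimension, on a mesh whose side $s$ is a power of two, an exchange takes at most $s\log^{O(1)}(2s)$ steps. Disjoint subcubes of a mesh can perform their own exchanges simultaneously.

Prefix sums and parallel binary searches take $O(\log n)$ exchanges. Sorting one record per processor with a bitonic network takes $O(\log^2 n)$.

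\section{Markers}
\label{sec:markers}

In this section we cut a computation into pieces that can be simulated independently. The cost of reading the input is left aside until Section~\ref{sec:sharing}.

\subsection{Computations as Cycles}

We first make the computation reversible, following \cite{sipser,lmt}. A \emph{port} is either the symbol $\out$ or a pair $(q,\delta)\in Q\times\{-1,0,1\}^k$. A \emph{dart} is a configuration together with a port, so there are $\Theta(n^k)$ darts. We number them from $0$ by listing the position vectors in boustrophedon order, keeping together the darts with the same positions. From one dart to the next, no head is displaced by more than one cell.

\begin{lemma}
\label{lem:cycle}
There are darts $u_0,u_1$ with all heads at $0$ and, for each input $w$, a permutation $\pi$ of the darts such that:
\begin{enumerate}
\item $w$ is accepted if and only if $u_0$ and $u_1$ lie on the same cycle of $\pi$;
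\item $\pi$ and $\pi^{-1}$ displace each head by at most one cell;
\item $\pi(v)$ and $\pi^{-1}(v)$ are given by a local computation from $v$ and the letters at distance at most $1$ from its heads.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ permute the ports of each configuration in a fixed cyclic order. Whenever $c=(q,p)$ has a successor $c'=(q',p+\delta)$, pair the dart $(c,\out)$ with the dart $(c',(q,\delta))$. The second dart determines $c$, so these pairs are disjoint. Let $\alpha$ exchange paired darts and fix the others, and put $\pi=\rho\circ\alpha$. To evaluate $\alpha$ we only need the transition of the current configuration, or that of the single possible predecessor named by the port. This gives 2 and 3.

Let $A$ be the set of configurations from which the accepting one is reached. It is closed under successors and predecessors, and its transitions form a tree. On the darts of $A$, the permutation $\rho$ has one cycle per configuration. Composing a permutation with a transposition of two elements from different cycles merges these cycles. Adding the edges of the tree one at a time therefore shows that the darts of $A$ form a single cycle of $\pi$. Take for $u_0$ and $u_1$ the initial and accepting configurations, each with the port $\out$.
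\end{proof}

From now on in this section, $\pi$ is any permutation of $V=\{0,\dots,N-1\}$, where $N=O(n^k)$ is known to the processors. They have access to $\pi$ in the following way.

\begin{definition}[Round]
A \emph{move} replaces an element $v$ of $V$ by $\pi(v)$, by $\pi^{-1}(v)$, or by $v+1$ if $v<N-1$. In a \emph{round} of length $T$, each processor chooses a starting element and makes at most $T$ moves without communicating with the others. It makes one local computation between consecutive moves.
\end{definition}

\begin{theorem}
\label{theo:markers}
Let $2\leq P\leq N$ and $u_0,u_1\in V$. Then $P$ processors can decide whether $u_0$ and $u_1$ lie on the same cycle of $\pi$, using $O(\log n)$ rounds of length $\lesssim N/P$ and $O(\log^2n)$ exchanges.
\end{theorem}

The proof has two parts. We first define a set of at most $P$ markers that is well spread along the cycles. We then show that the processors can list it.

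\subsection{Nested Markers}

Let $b=\lceil\log_2N\rceil$, and let $J\geq 0$ be the least integer with $R^J\geq N/P$. Then $R^J\leq RN/P$, and $J$ is bounded by a constant depending on $k$ and $\eta$.

We define sets $V=M_0\supseteq M_1\supseteq\dots\supseteq M_J$. Given $M_j$, let $\pi_j$ be the permutation of $M_j$ that sends $v$ to the first element of $M_j$ among $\pi(v),\pi^2(v),\dots$ The cycles of $\pi_j$ of length less than $R$ contribute nothing to $M_{j+1}$. On each other cycle we apply the elimination procedure of \cite{aglp}, which has $b$ stages:
\begin{quote}
At stage $i$, remove every remaining element whose $i$-th bit is $1$ and which is at distance less than $R$ from a remaining element whose $i$-th bit is $0$.
\end{quote}
Distances are measured along the cycle of $\pi_j$, in either direction. The survivors form $M_{j+1}$. The elements of $M_J$ are called \emph{markers}.

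\begin{lemma}
\label{lem:ruling}
For $j<J$ the following hold.
\begin{enumerate}
\item $|M_{j+1}|\leq|M_j|/R$.
\item On a cycle of $\pi_j$ of length at least $R$, any $2bR$ consecutive iterates include an element of $M_{j+1}$.
\item Whether $v\in M_j$ belongs to $M_{j+1}$ is given by a local computation from the elements $\pi_j^i(v)$ with $|i|\leq bR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two distinct elements differ in some bit. If they are at distance less than $R$, they cannot both survive the corresponding stage. So a cycle of length $\ell\geq R$ has at most $\ell/R$ survivors, which proves 1.

An element removed at some stage is within distance $R-1$ of one that survives this stage. Hence every element is within distance $b(R-1)$ of a final survivor, which proves 2.

By induction, survival after $i$ stages depends only on the elements within distance $i(R-1)$. The cycle is shorter than $R$ exactly when $v$ recurs in fewer than $R$ steps. Both conditions can be checked on the given list, which has $O(b^2R)=O(\mu)$ bits.
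\end{proof}

It follows that $|M_j|\leq N/R^j$, so there are at most $P$ markers. Put $\lambda=14bR$. Since $J$ is bounded,
\begin{equation}
\label{eq:lambda}
\lambda^{J+1}=(14b)^{J+1}R^{J+1}\lesssim N/P .
\end{equation}

\begin{lemma}
\label{lem:short}
A cycle of $\pi$ that contains no marker has length at most $\lambda^J$.
\end{lemma}
\begin{proof}
Let $j<J$ be the last index for which the cycle meets $M_j$. By Lemma~\ref{lem:ruling}(2), it has fewer than $R$ elements in $M_j$, and one step of $\pi_j$ is at most $(2bR)^j$ steps of $\pi$.
\end{proof}

The sets $M_j$ are not stored. A processor recovers the part it needs by exploring its surroundings. A \emph{survey of level $j$} from $v\in M_j$, for $j<J$, is the following procedure:
\begin{itemize}
\item apply $\pi_j$ exactly $3bR$ times, then $\pi_j^{-1}$ exactly $6bR$ times, and record the elements reached;
\item using Lemma~\ref{lem:ruling}(3), determine which of the elements $\pi_j^i(v)$ with $|i|\leq2bR$ belong to $M_{j+1}$;
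\item go to any desired $\pi_j^i(v)$ with $|i|\leq 2bR$, applying $\pi_j$ at most $5bR$ times.
\end{itemize}

\begin{lemma}
\label{lem:survey}
With $O(\mu)$ bits of memory, a processor can apply $\pi_j^{\pm1}$ in at most $\lambda^j$ moves ($j\leq J$), and make a survey of level $j$ in at most $\lambda^{j+1}$ moves ($j<J$).
\end{lemma}
\begin{proof}
Applying $\pi_0^{\pm1}$ is one move. A survey of level $j$ applies $\pi_j^{\pm1}$ at most $\lambda$ times. By Lemma~\ref{lem:ruling}(2), one such survey is enough to apply $\pi_{j+1}^{\pm1}$. The bounds follow by induction. The recursion has depth at most $J$ and stores $O(b^2R)$ bits at each depth.
\end{proof}

\subsection{Finding the Markers}

The \emph{rank} of $v$ is the largest $r\leq J$ such that $v\in M_r$. A processor finds it by making surveys of levels $0,1,\dots$, returning to $v$ each time, until $v$ is eliminated or found to be a marker. Together with a final move to $v+1$, this test takes at most $1+\lambda+\dots+\lambda^{r+1}\leq2\lambda^{r+1}$ moves. We call $2\lambda^{r+1}$ the \emph{price} of $v$. Expensive elements are rare, and the total price of $V$ is at most
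\[
\sum_{j=0}^J\frac{N}{R^j}\,2\lambda^{j+1}\ \leq\ U,
\qquad\text{where}\quad U=2(J+1)(14b)^{J+1}RN\lesssim N .
\]

We can thus afford to test every element. The expensive ones may however have nearby numbers, so the work has to be balanced. We maintain a partition of the untested elements into at most $P$ intervals, each held by its own processor. At first the only interval is $V$. The following two operations are then repeated.
\begin{itemize}
\item In one round, each processor tests the elements of its interval in increasing order and keeps the markers it finds. It stops when the interval is exhausted, or when the prices of the elements it has tested in this round add up to at least $2U/P$.
\item What remains of each interval is cut into two halves. The nonempty halves are numbered by a prefix sum and sent to distinct processors.
\end{itemize}

The total price is at most $U$, so at most $P/2$ processors reach the limit $2U/P$ in a given round. The second operation therefore produces at most $P$ intervals, as required. An interval of length $\ell$ leaves halves of length at most $\lceil(\ell-1)/2\rceil\leq\ell/2$, so nothing remains after $b+1$ rounds. Each round has length at most $2U/P+2\lambda^{J+1}$, which is $\lesssim N/P$ by~\eqref{eq:lambda}.

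Since $R^J\geq N/P$, a marker has price at least $U/((J+1)P)$. A processor thus finds at most $2(J+1)$ markers per round and $O(\log n)$ in all, and these fit in its memory. A prefix sum and $O(\log n)$ further exchanges send the markers to distinct processors, where we sort them.

We now run one simulation per marker. In a round of length $\lambda^J$, the holder of each marker $z$ computes $\pi_J(z)$. It then locates the holder of $\pi_J(z)$ by binary search. The holders double these pointers $\lceil\log_2P\rceil$ times, keeping track of the least marker passed over. Afterwards every marker knows the least marker of its cycle.

Finally a processor starts from $u_0$ and makes surveys of levels $0,\dots,J-1$, moving each time to an element of the next set. If some survey finds no such element, then by Lemma~\ref{lem:ruling}(2) the cycle has no marker. By Lemma~\ref{lem:short}, the processor can then go around the cycle in $\lambda^J$ moves and look for $u_1$. Otherwise it reaches a marker $z_0$, and the same is done from $u_1$. If the cycle of $u_1$ has no marker, the answer is no. If a marker $z_1$ is reached, we compare the least markers of the cycles of $z_0$ and $z_1$. This proves Theorem~\ref{theo:markers}.

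\section{Sharing the Input}
\label{sec:sharing}

We return to the permutation of Lemma~\ref{lem:cycle}, for which a move requires letters of the input. Consider a line of $G$ processors holding one copy of the input. Passing the whole input in front of them at every move would cost about $G$ steps for $G$ moves, and nothing would be gained. In this section we do better by grouping simulations whose heads are close. Put
\[
B=n_{1/(k+1)},\qquad W=\bar n/B=\Theta(n^{k/(k+1)}).
\]
Then $B^k=O(W)$. Also $B^2\leq G$, because $k\geq2$ and $\eta\leq1/10$.

\begin{lemma}
\label{lem:sharing}
A line of $G$ processors holding the input can carry out a round of length $T$ in $O(TW+W^2)$ steps.
\end{lemma}

\subsection{General Description}

We call \emph{walker} the record of $O(\mu)$ bits made of a processor's number, its current dart and its working memory. Any processor can make moves on behalf of a walker, provided that it sees the right letters.

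Cut the input into $B$ \emph{blocks} of $W$ letters. The \emph{type} of a walker is the $k$-tuple of blocks containing its heads. A move displaces each head by at most one cell and reads letters at distance at most one. So for the next $W$ moves, each head needs only its present block and the adjacent ones.

Cut the line into $B$ \emph{workshops} of $G/B$ processors. A workshop can store $O(\mu G/B)=O(W)$ letters. Since $B\leq G/B$, it can also store $B$ walkers.

The round is divided into \emph{phases}, in each of which every walker advances by $W$ moves, or until it has finished. A phase begins by sorting the walkers by type. A sweep along the line then divides the walkers of each type into numbered \emph{teams} of $B$ walkers, with at most one incomplete team per type. The teams are treated in \emph{batches} of at most $B$, one team per workshop:
\begin{enumerate}
\item All walkers circulate along the line. Each workshop copies those of its team and announces their type to its processors.
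\item The input circulates along the line. For each head, the workshop copies the blocks that this head may need (at most three) onto a separate tape.
\item The middle processor of the workshop takes the walkers one after the other. For each of them it shifts the $k$ tapes until the scanned letters are in its own memory. It then makes $W$ moves, shifting the tapes to follow the heads.
\item The updated walkers circulate and replace their old copies.
\end{enumerate}
After the last phase the walkers are sorted back to their owners.

\subsection{Running Time}

Although a tape is spread over a whole workshop, it can be shifted at a constant rate, as in the usual simulation of several Turing tapes by a CA. Give each tape $3W$ blank places at both ends. The middle processor issues an order to shift by one letter at most every third step. Orders travel outwards by one processor per step. On receiving an order, a processor shifts its portion of the tape and remembers the old portion for one step. At that moment its inner neighbor has just executed the order, and its outer neighbor has executed exactly the earlier orders. The missing letter is therefore available from either side.

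Fetching a walker, positioning the tapes and making $W$ moves thus take $O(W)$ steps. Each circulation takes $O(G)$ steps. A batch therefore takes $O(G+BW)=O(n)$ steps.

There are at most $G/B+B^k=O(W)$ teams, hence $O(W/B)$ batches. The sweep and an odd-even transposition sort take $O(G)$ steps. So a phase takes $O(nW/B)=O(W^2)$ steps. There are $\lceil T/W\rceil$ phases, and Lemma~\ref{lem:sharing} follows.

\section{Trading Space for Time}
\label{sec:main}

We can now assemble the simulations. We start with dimension at least two, where a copy of the input has small diameter and Section~\ref{sec:sharing} is not needed.

\begin{theorem}
\label{theo:high}
Let $k,d\geq2$ and $a=\max\bigl(1,\frac{k+1/d}{d+1}\bigr)$. For every $\eps>0$, each language of $\DFA(k)$ is recognized by a $d$-dimensional CA in time $O(n^{a+\eps})$.
\end{theorem}
\begin{proof}
Take a mesh of side $L=n_a/\mu$. Apply Theorem~\ref{theo:markers} to the permutation of Lemma~\ref{lem:cycle}, with $N=\Theta(n^k)$ and $P=\min(L^d,N)$.

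Divide the mesh into subcubes of side $n_{1/d}$. Each has at least $\bar n$ processors, and one exchange gives each a copy of the input. All processors can then make a move by means of $3k$ exchanges inside their subcubes, in $\lesssim n^{1/d}$ steps. The rounds and the global exchanges together take
\[
\lesssim (n^{k-da}+1)\,n^{1/d}+n^a\lesssim n^a
\]
steps. Lemma~\ref{lem:mesh} gives the CA.
\end{proof}

\begin{theorem}
\label{theo:main}
Let $k\geq2$ and $\kappa=k+\frac{k}{k+1}$. For every rational $a$ with $1\leq a\leq\kappa/2$ and every $\eps>0$, each language of $\DFA(k)$ is recognized by a 1-dimensional CA in space $O(n^a)$ and time $O(n^{\kappa-a+\eps})$.
\end{theorem}
\begin{proof}
Take a line of $P=n_a/\mu$ processors, and apply Theorem~\ref{theo:markers} to the permutation of Lemma~\ref{lem:cycle}. We have $P\leq N$ because $a\leq k$.

Divide the line into groups of $G$ processors, and give each group a copy of the input by one exchange. A round has length $\lesssim n^{k-a}$, and all groups carry it out simultaneously using Lemma~\ref{lem:sharing}. Including the exchanges, the number of steps is
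\[
\lesssim n^{k-a}W+W^2+n^a=O\bigl(n^{\kappa-a}+n^{2k/(k+1)}+n^a\bigr).
\]
Since $k\geq2$, we have $\frac{2k}{k+1}\leq\frac{k(k+2)}{2(k+1)}=\frac\kappa2$. Also $a\leq\frac\kappa2\leq\kappa-a$. The first term therefore dominates, and Lemma~\ref{lem:mesh} gives the CA.
\end{proof}

With two heads, the positions form a square whose boundary has linear size. We can then compute many moves at once by merging boundary tables, in the manner of connectivity algorithms on meshes \cite{ns2}.

\begin{theorem}
\label{theo:two}
For every $\eps>0$, each language of $\DFA(2)$ is recognized by a bounded CA in time $O(n^{1+\eps})$.
\end{theorem}
\begin{proof}
For a power of two $s\leq G$, partition the square of head positions into aligned \emph{tiles} of side $s$. Let $V_s$ be the set of darts in which some head position is congruent to $0$ or $-1$ modulo $s$. Let $\sigma_s$ be the permutation of $V_s$ that sends $v$ to the first element of $V_s$ among $\pi(v),\pi^2(v),\dots$ A step of $\pi^{\pm1}$ that leaves a tile lands in $V_s$. Hence the darts strictly between $v$ and $\sigma_s^{\pm1}(v)$ all lie in the tile of $v$.

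The \emph{table} of a tile lists $\sigma_s(v)$ and $\sigma_s^{-1}(v)$ for its $O(s)$ darts $v\in V_s$. Suppose that $s$ consecutive processors are given the letters at the positions covered by the tile, each letter with its two neighbors. We claim that they can compute the table in $s\log^{O(1)}n$ steps.

For $s=1$ this is Lemma~\ref{lem:cycle}(3). For $s>1$, the two halves of the line compute the tables of the four quadrants, two at a time. We have $V_s\subseteq V_{s/2}$. For each $v\in V_{s/2}$ in the tile, set $f(v)=\sigma_{s/2}(v)$. Then, $O(\log s)$ times, replace $f(v)$ by $f(f(v))$ whenever $f(v)\notin V_s$. Such an $f(v)$ lies in the tile, so its entry is available. At the end $f(v)=\sigma_s(v)$ for all darts $v\in V_s$ of the tile. The inverse is obtained in the same way. The time satisfies $\tau(s)\leq2\tau(s/2)+s\log^{O(1)}n$, and a processor stores $O(1)$ entries per level of recursion. This proves the claim.

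Now take a line of $G$ processors. There are $\mu^2$ tiles of side $G$, so $|V_G|=\Theta(\mu^2G)$. The darts $u_0$ and $u_1$ belong to $V_G$, and they share a cycle of $\sigma_G$ exactly when they share a cycle of $\pi$. Number $V_G$ tile by tile and apply Theorem~\ref{theo:markers} to $\sigma_G$, with $P=G$. The rounds have length $\lesssim1$. To make one move for all processors, we compute the $\mu^2$ tables one after another, and circulate each along the line before erasing it. This takes $\lesssim n$ steps, and so does the whole algorithm. Lemma~\ref{lem:mesh} gives a CA using space $O(n)$, which we fold.
\end{proof}

\section{Consequences}
\label{sec:cons}

The two extreme cases of Theorem~\ref{theo:main} answer the question of \cite{borello,brt}, whether or not the CA is allowed to leave its input.

\begin{corollary}
\label{cor:main}
Let $k\geq2$ and $\eps>0$. Each language of $\DFA(k)$ is recognized
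\begin{itemize}
\item by a 1-dimensional CA in time $O\bigl(n^{\frac{k+1}{2}-\frac{1}{2k+2}+\eps}\bigr)$;
\item by a bounded CA in time $O\bigl(n^{k-\frac{1}{k+1}+\eps}\bigr)$.
\end{itemize}
\end{corollary}
\begin{proof}
Take $a=\kappa/2$ for the first bound. Take $a=1$ and fold for the second.
\end{proof}

For $k=3,4,5$ the first exponent is $15/8$, $12/5$ and $35/12$, up to $\eps$. The oblivious simulation of \cite{brt} has exponents $2$, $3$ and $4$.

The speed-up extends to Turing machines when it is measured against their number of configurations. A machine working on $n$ cells with $\gamma$ tape letters may run for about $\gamma^n$ steps.

\begin{corollary}
Consider a deterministic one-tape Turing machine that stays on its $n$ input cells and has $\gamma\geq2$ tape letters. For all $d\geq1$ and $\eps>0$, its language is recognized by a $d$-dimensional CA in time $O\bigl(\gamma^{(\frac1{d+1}+\eps)n}\bigr)$.
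\end{corollary}
\begin{proof}
Fix an integer $r$, let $h=\lceil n/r\rceil$, and pad the input to length $m=\gamma^h$. On the padded word a head acts as a counter bounded by $m$. Cut the Turing tape into $r$ segments of length at most $h$, and store each in a counter, in base $\gamma$. The index of the scanned segment is kept in the finite state. A number $c$ of further heads, independent of $r$, is enough to compute $h$, load the input, record the position within the segment, and read or change a digit by repeated division and multiplication by $\gamma$. So an automaton with $r+c$ heads decides the padded words.

The CA pads its input in time $m\,n^{O(1)}$ and synchronizes the padded line with a firing squad. It then applies Corollary~\ref{cor:main} or Theorem~\ref{theo:high}, which takes time $O(m^{(r+c+1)/(d+1)+1})$. Since $m=O(\gamma^{n/r})$, a large enough $r$ gives the bound.
\end{proof}

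Finally, the standard reduction from satisfiability to orthogonal vectors \cite{williams} limits any further improvement. The Strong Exponential Time Hypothesis (SETH) \cite{ip} states that there is no $\delta>0$ such that, for every fixed clause width, satisfiability of CNF formulas in $v$ variables can be decided in time $O(2^{(1-\delta)v})$.

\begin{proposition}
Assume SETH and let $k\geq2$. There is a language in $\DFA(k)$ such that, for every $\eps>0$, no $d$-dimensional CA recognizes it in time $O(n^{k/(d+1)-\eps})$ and no bounded CA recognizes it in time $O(n^{k-1-\eps})$.
\end{proposition}
\begin{proof}
Split the variables of a formula into $k$ almost equal groups. For each group and each assignment to it, write the binary vector that has a $1$ for each clause not satisfied by this partial assignment. The $k$ lists of vectors, with separators, form a word of length $n=2^{v/k}v^{O(1)}$. The formula is satisfiable exactly when one can choose a vector in each list so that no coordinate is $1$ in all of them. A fixed automaton with one head per list tests this. It runs through all the choices like an odometer and reads the $k$ chosen vectors simultaneously.

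The state of the origin after $t$ steps of a CA can be computed sequentially with $O(t^{d+1})$ operations, or $O(nt)$ if the CA is bounded. Either time bound in the statement would therefore decide satisfiability with $O(n+n^{k-\eps})$ operations, up to a factor polynomial in $v$. This contradicts SETH.
\end{proof}

Under SETH, the optimal exponent for simulating $k$ heads in one dimension thus lies between $\frac k2$ and $\frac{k+1}2-\frac1{2k+2}$. For bounded CA it lies between $k-1$ and $k-\frac1{k+1}$. Theorem~\ref{theo:two} closes both gaps for $k=2$. We do not know the exact values for $k\geq3$.

\end{document}
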